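\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fe}{\mathscr{F}_e}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Multi-valued stochastic porous media equations over $\sigma$-finite measure spaces: a short proof by an explicit scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract:} R\"ockner, Wu and Xie proved existence and uniqueness of strong solutions to stochastic porous media equations on a $\sigma$-finite measure space, for a transient Dirichlet operator and a maximal monotone diffusivity of polynomial growth. We give a short, self-contained proof of their theorem. The solution is the limit of one sequence, defined by an explicit recursion whose deterministic part is the scheme of Berger, Brezis and Rogers. No auxiliary nonlinear equation has to be solved, and we use no It\^o formula in $L^p$, no Gelfand triple and no square field operator. The proof also gives a rate of convergence.

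\vspace{3mm}
{\bf Keywords:} stochastic porous media equation; Dirichlet form; maximal monotone graph; explicit time discretization; nonlinear Chernoff formula.

\vspace{3mm}
{\bf AMS 2020 Mathematics Subject Classification:} 60H15; 76S05; 47H05
\end{minipage}
\end{center}

\section{Introduction}

Our aim is an elementary proof of well-posedness for the inclusion
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&dX(t)-L\Psi(X(t))\,dt\ni B(t,X(t))\,dW(t),\qquad t\in[0,T],\\
&X(0)=x,
\end{aligned}\right.
\end{equation}
on a standard measurable space $(E,\mathcal B)$ with a $\sigma$-finite measure $\mu$. Here $L$ generates a transient symmetric Dirichlet form on $L^2(\mu)$, and the state space is the dual $\Fe^*$ of the extended Dirichlet space. The maximal monotone graph $\Psi$ grows at most like $|r|^m$. It may have jumps and need not be coercive. The noise $W$ is a cylindrical Wiener process on $L^2(\mu)$, defined on a probability space $(\Omega,\mathscr F,\mathbb P)$ with a normal filtration $(\mathscr F_t)$. Section~\ref{sec:main} lists the hypotheses.

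For $L=\Delta$, multi-valued equations of this kind were solved on bounded domains by Barbu, Da Prato and R\"ockner \cite{BDR}, and on $\R^d$ by Barbu, R\"ockner and Russo \cite{BRR}. On general measure spaces, continuous diffusivities satisfying a coercivity condition were treated in \cite{RRW}, and Lipschitz diffusivities in \cite{RWX18}. The theorem that we reprove is due to R\"ockner, Wu and Xie \cite[Theorem 3.1]{RWX}. Their proof follows the strategy of \cite{BRR} and has three nested approximations: $\Psi$ is regularized, $L$ is shifted to $L-\nu$, and the resulting nonlinear operator is replaced by its Yosida approximation. It relies on the existence theorem of \cite{RWX18}, a fixed point argument in $L^{2m}$, an $L^p$-It\^o formula in expectation, the variational It\^o formula in several Gelfand triples, and a hypothesis (H4) on a square field operator.

We know of no other proof in this generality. Gess, R\"ockner and Wu \cite{GRW} construct variational inequality solutions for finite $\mu$ and linear growth. They use the approximation result of \cite{RWX}, and note that (H4) can be dropped in their setting. The abstract theory of Fan, Hong and Liu \cite{FHL} assumes coercivity and a compact embedding. Chang \cite{Chang} treats the deterministic equation with a power nonlinearity by implicit time stepping.

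Our method is as follows. Let $\Psi_\lambda$ be the Yosida approximation of the scalar graph $\Psi$, and let $R_\eps=(I-\eps L)^{-1}$. We use the recursion
\begin{equation}\label{eq:intro}
Y_{n+1}=Y_n+hLR_\eps\Psi_\lambda(Y_n)+\int_{nh}^{(n+1)h}B(s,Y_n)\,dW(s),
\qquad h=\lambda^4,\quad \eps=2\lambda^3 .
\end{equation}
The proof rests on one observation about it. The deterministic step is the average of the identity and a map which increases no $L^q$-norm. This yields the $L^2$- and $L^{2m}$-bounds by induction on $n$. By the parallelogram law, it also yields that $R_\eps\Psi_\lambda(Y_n)-\Psi_\lambda(Y_n)$ is of order $\lambda$ in mean square. So the scheme is monotone in $\Fe^*$ up to an error of order $\lambda$. One Cauchy estimate then gives both the convergence and the inclusion in the limit. Uniqueness follows by expanding a square and averaging in time.

The individual ideas are classical. For $B=0$, \eqref{eq:intro} is the nonlinear Chernoff scheme of Berger, Brezis and Rogers \cite{BBR} applied to $\Psi_\lambda$, in the resolvent form for which Magenes, Nochetto and Verdi \cite{MNV} proved energy error estimates. The level set argument in Lemma~\ref{lem:step} is that of Brezis and Strauss \cite{BS}, and averaging a map with the identity goes back to Krasnosel'skii \cite{Kr}. We identify the limit by the argument of Brezis, Crandall and Pazy \cite{BCP}. The one-step identity in the uniqueness proof comes from Krylov and Rozovskii's proof of their It\^o formula; see \cite[Section 4.2]{LR}. Other explicit schemes have been studied for coercive stochastic evolution equations \cite{GM} and for stochastic sandpile equations \cite{BGN}. Our contribution is to show that \eqref{eq:intro} can replace the whole approximation procedure of \cite{RWX}. No result of \cite{RWX} or \cite{RWX18} is used. From stochastic analysis we need only It\^o's isometry, It\^o's formula for the squared norm in a Hilbert space, and the scalar Burkholder--Davis--Gundy (BDG) inequality.

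Section~\ref{sec:prelim} fixes the notation and proves the one-step lemma. Section~\ref{sec:main} states the well-posedness theorem and the estimates for the scheme. The estimates are proved in Section~\ref{sec:scheme} and the theorem in Section~\ref{sec:proof}. Section~\ref{sec:appl} gives two examples, and the Appendix proves a standard moment bound.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Dirichlet spaces}

We write $|\cdot|_q$ for the norm of $L^q(\mu)$ and $\langle\cdot,\cdot\rangle_2$ for the inner product of $L^2(\mu)$. The norm and inner product of $\LL^2:=L^2(\Omega\times(0,T)\times E)$ are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$.

Let $L$ generate a strongly continuous, symmetric, sub-Markovian contraction semigroup on $L^2(\mu)$. Let $\mathscr E$ be its Dirichlet form, with domain $F_{1,2}=D(\sqrt{-L})$. We assume transience:

\medskip\noindent
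{\bf (L.1)} There is a strictly positive $g\in L^1(\mu)\cap L^\infty(\mu)$ such that
$\int_E|v|g\,d\mu\le\mathscr E(v,v)^{1/2}$ for all $v\in F_{1,2}$.

\medskip\noindent
Then the completion $\Fe$ of $F_{1,2}$ under $\mathscr E^{1/2}$ is a Hilbert space, continuously embedded in $L^1(g\mu)$, and $F_{1,2}=\Fe\cap L^2(\mu)$; see \cite[Section 1.5]{FOT}. Put $H:=\Fe^*$. Both $H$ and $L^2(\mu)$ are continuously embedded in $F_{1,2}^*$, and their intersection is taken there. The formula $Lv=-\mathscr E(v,\cdot)$ extends $L$ to an isometry of $\Fe$ onto $H$. Since $-L$ is the Riesz map,
\begin{equation}\label{eq:pair}
\langle Lv,u\rangle_H=-\langle v,u\rangle_2,\qquad v\in F_{1,2},\quad u\in L^2(\mu)\cap H .
\end{equation}

For $\nu\in(0,1]$, let $F^*_{1,2,\nu}$ be the space $F_{1,2}^*$ with the equivalent Hilbert norm
\[
\|l\|_{F^*_{1,2,\nu}}=\sup\{l(v):\ v\in F_{1,2},\ \mathscr E(v,v)+\nu|v|_2^2\le1\}.
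\]
As $\nu\downarrow0$ these sets of functions $v$ increase, and their union lies between $\{\mathscr E(v,v)<1\}$ and $\{\mathscr E(v,v)\le1\}$. Hence, with $\|l\|_H=\infty$ for $l\notin H$,
\begin{equation}\label{eq:nu}
\|l\|_{F^*_{1,2,\nu}}\uparrow\|l\|_H\qquad\text{as }\nu\downarrow0 .
\end{equation}

The resolvent $R_\eps=(I-\eps L)^{-1}$ is a symmetric sub-Markovian contraction on $L^2(\mu)$. Thus it preserves order, and for $f\in L^2(\mu)$ and constants $c\ge0$,
\begin{equation}\label{eq:markov}
f\le c\ \Rightarrow\ R_\eps f\le c,\qquad\quad
f\ge0\ \Rightarrow\ \int_ER_\eps f\,d\mu\le\int_Ef\,d\mu .
\end{equation}
The operator $LR_\eps=\eps^{-1}(R_\eps-I)$ is bounded on $L^2(\mu)$. It is also bounded from $L^2(\mu)$ to $H$, because $\|Lv\|_H^2=-\langle Lv,v\rangle_2$ for $v\in D(L)$.

\subsection{One step of the scheme}

Let $\Psi$ be a maximal monotone graph in $\R\times\R$ with $0\in\Psi(0)$. For $\lambda>0$ put $J_\lambda=(I+\lambda\Psi)^{-1}$ and $\Psi_\lambda=\lambda^{-1}(I-J_\lambda)$. These are nondecreasing Lipschitz functions on $\R$ which vanish at $0$, and
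\[
\Psi_\lambda(r)\in\Psi(J_\lambda(r)),\qquad |J_\lambda(r)|\le|r|;
\]
see \cite[Chapter 2]{Barbu}.

\begin{lemma}\label{lem:step}
Let $\eps,\lambda>0$, $h=\eps\lambda/2$ and $A(u):=LR_\eps\Psi_\lambda(u)$. For every $u\in L^2(\mu)$,
\begin{gather}
|u+\tau A(u)|_q\le|u|_q,\qquad 0\le\tau\le2h,\quad 2\le q<\infty,\label{eq:Lq}\\
|u+hA(u)|_2^2+h^2|A(u)|_2^2\le|u|_2^2.\label{eq:diss}
\end{gather}
\end{lemma}

\begin{proof}
Put $\alpha=J_\lambda$ and $\beta=\lambda\Psi_\lambda$, so that $\alpha(r)+\beta(r)=r$ and
\[
v:=u+2hA(u)=\alpha(u)+R_\eps\beta(u).
\]
Let $c>0$. By \eqref{eq:markov}, $R_\eps\beta(u)\le\beta(c)+R_\eps(\beta(u)-\beta(c))^+$. Hence
\[
(v-c)^+\le(\alpha(u)-\alpha(c))^++R_\eps(\beta(u)-\beta(c))^+ .
\]
Since $\alpha$ and $\beta$ are nondecreasing, $(\alpha(u)-\alpha(c))^++(\beta(u)-\beta(c))^+=(u-c)^+$. Integrating and using \eqref{eq:markov} again, we get $\int(v-c)^+d\mu\le\int(u-c)^+d\mu$. The same argument with reversed signs applies to $-v$ and $-u$. Therefore
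\[
\int_E(|v|-c)^+d\mu\le\int_E(|u|-c)^+d\mu .
\]
As $|r|^q=q(q-1)\int_0^\infty(|r|-c)^+c^{q-2}dc$, this gives $|v|_q\le|u|_q$. Now \eqref{eq:Lq} follows by convexity. By the parallelogram law, the left side of \eqref{eq:diss} equals $\frac12(|u|_2^2+|v|_2^2)\le|u|_2^2$.
\end{proof}

\section{Assumptions and main results}\label{sec:main}

Let $K=L^1(\mu)\cap L^\infty(\mu)\cap H$, and let $L_2(\cdot,\cdot)$ denote spaces of Hilbert--Schmidt operators. We abbreviate the norm of $L_2(L^2(\mu),H)$ to $\|\cdot\|_\HS$. Given an orthonormal basis $(e_k)$ of $L^2(\mu)$ and $G\in L_2(L^2(\mu),L^2(\mu))$, put
\[
|G|_{q,\ell^2}:=\Big|\Big(\sum_k|Ge_k|^2\Big)^{1/2}\Big|_q .
\]
For $q=2$ this is the Hilbert--Schmidt norm of $G$ on $L^2(\mu)$. The following are hypotheses (H1)--(H3) of \cite{RWX}. Bounds on $B$ are uniform in $(t,\omega)$.

\medskip\noindent
{\bf (H1)} $\Psi$ is maximal monotone, $0\in\Psi(0)$, and for some $m\in[1,\infty)$ and $C_0<\infty$,
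\[
\inf\{|y|:y\in\Psi(r)\}\le C_0\big(|r|^m+1_{\{\mu(E)<\infty\}}\big),\qquad r\in\R .
\]

\noindent
{\bf (H2)} $B:[0,T]\times K\times\Omega\to L_2(L^2(\mu),L^2(\mu))$ is progressively measurable, and for some $C_1<\infty$, all $\nu\in(0,1]$ and all $u,v\in K$,
\begin{align*}
\|B(t,u)-B(t,v)\|_{L_2(L^2(\mu),F^*_{1,2,\nu})}&\le C_1\|u-v\|_{F^*_{1,2,\nu}},\\
\|B(t,u)\|_{L_2(L^2(\mu),F^*_{1,2,\nu})}&\le C_1\|u\|_{F^*_{1,2,\nu}} .
\end{align*}

\noindent
{\bf (H3)} For some orthonormal basis $(e_k)$, some $C_2<\infty$ and all $u\in K$,
\[
|B(t,u)|_{q,\ell^2}\le C_2|u|_q,\qquad q\in\{2,2m\}.
\]

As in \cite{RWX}, the coefficient in \eqref{eq:main} is the continuous extension of $B$.

\begin{lemma}\label{lem:ext}
{\rm(i)} Every $y\in\Psi(r)$ satisfies $|y|\le C_0(|r|^m+1_{\{\mu(E)<\infty\}})$.

{\rm(ii)} $B(t,\cdot)$ extends uniquely to $F_{1,2}^*$ with the bounds in {\rm(H2)}. The extension satisfies {\rm(H3)} for all $u\in L^2(\mu)\cap L^{2m}(\mu)$, and for $u,v\in H$,
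\begin{equation}\label{eq:BH}
\|B(t,u)-B(t,v)\|_\HS\le C_1\|u-v\|_H,\qquad\|B(t,u)\|_\HS\le C_1\|u\|_H .
\end{equation}
\end{lemma}

\begin{proof}
(i) If $y>0$ and $s>r$, then every element of $\Psi(s)$ is at least $y$. Apply (H1) at $s$ and let $s\downarrow r$. The case $y<0$ is symmetric.

(ii) For $u\in L^2(\mu)$ put $u_j=u1_{\{|u|\le jg\}}$. By (L.1), $u_j\in K$. Moreover $|u_j|\le|u|$ and $u_j\to u$ in $L^2(\mu)$. So $K$ is dense in $L^2(\mu)$, hence in $F_{1,2}^*$, and $B$ extends by continuity. Letting $\nu\downarrow0$ in (H2) and using \eqref{eq:nu} and monotone convergence gives \eqref{eq:BH}.

Suppose also that $u\in L^{2m}(\mu)$. For $q\in\{2,2m\}$, the sequences $(B(t,u_j)e_k)_k$ are bounded by $C_2|u|_q$ in the reflexive space $L^q(\mu;\ell^2)$, and $B(t,u_j)e_k\to B(t,u)e_k$ in $F_{1,2}^*$. Weak lower semicontinuity of the norm gives (H3) for $u$.
\end{proof}

The extension is progressively measurable, being a pointwise limit in $(t,\omega)$ and continuous in $u$. Measurability does not depend on which of our separable spaces is taken as the target, since the Borel sets of a continuously embedded separable Banach space are the traces of those of the larger space.

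\begin{definition}[{\cite[Definition 3.1]{RWX}}]\label{def:sol}
An adapted process $X$ with continuous paths in $H$ is a \emph{strong solution} of \eqref{eq:main} if there are $q\in[2,\infty)$ and $\eta\in L^{q/m}(\Omega\times(0,T)\times E)$ with the following properties: $X\in L^q(\Omega\times(0,T)\times E)$; $\eta\in\Psi(X)$ a.e.; and almost surely $\int_0^\cdot\eta(s)\,ds\in C([0,T];\Fe)$ and
\begin{equation}\label{eq:sol}
X(t)=x+L\int_0^t\eta(s)\,ds+\int_0^tB(s,X(s))\,dW(s),\qquad t\in[0,T].
\end{equation}
\end{definition}

The main result is \cite[Theorem 3.1]{RWX}, with its hypothesis (H4) omitted.

\begin{theorem}\label{thm:main}
Assume {\rm(L.1)} and {\rm(H1)--(H3)}, and let $x\in L^2(\mu)\cap L^{2m}(\mu)\cap H$. Then \eqref{eq:main} has exactly one strong solution with
\begin{equation}\label{eq:class}
X\in L^2\big(\Omega;C([0,T];H)\big)\cap L^\infty\big([0,T];(L^2\cap L^{2m})(\Omega\times E)\big).
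\end{equation}
\end{theorem}

We now define the approximation. For an integer $N\ge T$ put
\[
h=T/N,\qquad\lambda=\lambda_N=h^{1/4},\qquad\eps=2\lambda^3,\qquad t_n=nh .
\]
Then $h=\eps\lambda/2\le1$. With $A$ as in Lemma~\ref{lem:step}, set $Y_0=x$ and, for $t\in[t_n,t_{n+1}]$,
\begin{equation}\label{eq:scheme}
X_N(t)=Y_n+(t-t_n)A(Y_n)+\int_{t_n}^tB(s,Y_n)\,dW(s),\qquad Y_{n+1}=X_N(t_{n+1}).
\end{equation}
Let $\bar X_N=Y_n$ on $[t_n,t_{n+1})$, and put
\[
U_N=J_\lambda(\bar X_N),\qquad\eta_N=\Psi_\lambda(\bar X_N)\in\Psi(U_N),\qquad w_N=R_\eps\eta_N .
\]
In this notation $Lw_N=A(\bar X_N)$ and
\begin{equation}\label{eq:XN}
X_N(t)=x+\int_0^tLw_N(s)\,ds+\int_0^tB(s,\bar X_N(s))\,dW(s).
\end{equation}
From now on $C$ denotes constants that depend on the data, including $x$, but not on $N$.

\begin{theorem}\label{thm:scheme}
Under the assumptions of Theorem~\ref{thm:main}, $X_N$ is a well-defined adapted process in $L^2(\Omega;C([0,T];H))$, and for all $N,N'\ge T$,
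\begin{gather}
\sup_{t\le T}\EE\big(|X_N(t)|_2^2+|X_N(t)|_{2m}^{2m}\big)+\|U_N\|+\|\eta_N\|+\|w_N\|\le C,\label{eq:bounds}\\
\|w_N-\eta_N\|+\|X_N-U_N\|\le C\lambda_N,\label{eq:defect}\\
\EE\int_0^T\|X_N-\bar X_N\|_H^2\,dt\le Ch,\label{eq:lag}\\
\EE\sup_{t\le T}\|X_N(t)-X_{N'}(t)\|_H^2+(\eta_N-\eta_{N'},U_N-U_{N'})\le C(\lambda_N+\lambda_{N'}).\label{eq:cauchy}
\end{gather}
\end{theorem}

Both terms on the left of \eqref{eq:cauchy} are nonnegative, because $\Psi$ is monotone.

\section{Proof of Theorem \ref{thm:scheme}}\label{sec:scheme}

\noindent{\bf Step 1: moments.}
Let $q\in\{2,2m\}$ and write $\|\cdot\|_q$ for the norm of $L^q(\Omega\times E)$. Suppose that $Y_n$ is $\mathscr F_{t_n}$-measurable and lies in $L^2(\Omega;H)\cap(L^2\cap L^{2m})(\Omega\times E)$, as $Y_0$ does. The map $A$ is Lipschitz from $L^2(\mu)$ to $L^2(\mu)\cap H$ and vanishes at $0$. So by Lemma~\ref{lem:ext}, \eqref{eq:scheme} defines an adapted process in $L^2(\Omega;C([t_n,t_{n+1}];L^2(\mu)\cap H))$.

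Fix $t\in[t_n,t_{n+1}]$ and write $X_N(t)=a+M$, where $M$ is the stochastic integral in \eqref{eq:scheme}. By \eqref{eq:Lq}, (H3) and Lemma~\ref{lem:bdg},
\begin{equation}\label{eq:aM}
\|a\|_q\le\|Y_n\|_q,\qquad\|M\|_q\le C\sqrt h\,\|Y_n\|_q .
\end{equation}
Taylor's formula gives, pointwise on $\Omega\times E$,
\[
|a+M|^q\le|a|^q+q|a|^{q-2}aM+\tfrac12q(q-1)(|a|+|M|)^{q-2}M^2 .
\]
The middle term is integrable by \eqref{eq:aM}. Its integral is zero: for a.e.\ $\xi\in E$, the variable $a(\xi)$ is $\mathscr F_{t_n}$-measurable and $M(\xi)$ is a scalar It\^o integral over $[t_n,t]$. H\"older's inequality and \eqref{eq:aM} now give
\[
\|X_N(t)\|_q^q\le\|a\|_q^q+C(\|a\|_q+\|M\|_q)^{q-2}\|M\|_q^2\le(1+Ch)\|Y_n\|_q^q .
\]
By induction the scheme is well defined and $\|X_N(t)\|_q^q\le e^{CT}|x|_q^q$ on $[0,T]$. The rest of \eqref{eq:bounds} follows from $|U_N|\le|\bar X_N|$, from Lemma~\ref{lem:ext}(i) applied to $\eta_N\in\Psi(U_N)$, and from $\|w_N\|\le\|\eta_N\|$.

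\medskip\noindent{\bf Step 2: proof of \eqref{eq:defect}.}
Take $t=t_{n+1}$ and $q=2$. Since $a$ and $M$ are orthogonal, \eqref{eq:diss} and \eqref{eq:aM} give
\[
\|Y_{n+1}\|_2^2+h^2\|A(Y_n)\|_2^2\le\|Y_n\|_2^2+Ch .
\]
Summing over $n$, we obtain
\begin{equation}\label{eq:Lw}
h\|Lw_N\|^2=h^2\sum_{n<N}\|A(Y_n)\|_2^2\le C .
\end{equation}
Now $w_N-\eta_N=\eps Lw_N$ and $\bar X_N-U_N=\lambda\eta_N$. Together with \eqref{eq:scheme} and \eqref{eq:aM}, this yields
\[
\|w_N-\eta_N\|\le C\eps h^{-1/2}=2C\lambda,\qquad
\|X_N-U_N\|\le h\|Lw_N\|+C\sqrt h+\lambda\|\eta_N\|\le C\lambda .
\]

\medskip\noindent{\bf Step 3: proof of \eqref{eq:lag}.}
The drift in \eqref{eq:XN} is an $H$-valued step process, so the ordinary It\^o formula in $H$ applies. By \eqref{eq:pair} and \eqref{eq:BH},
\[
\EE\|X_N(t)\|_H^2\le\|x\|_H^2+2\|w_N\|\,\|X_N\|+C_1^2\int_0^t\sup_{r\le s}\EE\|X_N(r)\|_H^2\,ds .
\]
Hence $\sup_t\EE\|X_N(t)\|_H^2\le C$ by \eqref{eq:bounds} and Gronwall's lemma. Using \eqref{eq:scheme}, It\^o's isometry, the bound $\|Lw_N\|_H^2\le|Lw_N|_2|w_N|_2$ and \eqref{eq:Lw}, we find
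\[
\EE\int_0^T\|X_N-\bar X_N\|_H^2\,dt\le h^2\|Lw_N\|\,\|w_N\|+Ch\le Ch .
\]

\medskip\noindent{\bf Step 4: proof of \eqref{eq:cauchy}.}
We drop the index $N$ and mark the objects belonging to $N'$ with a prime. Put $Z=X-X'$ and $G=B(\cdot,\bar X)-B(\cdot,\bar X')$. Then
\[
\langle w-w',Z\rangle_2=\langle\eta-\eta',U-U'\rangle_2+\rho,
\]
where
\[
\rho=\langle(w-\eta)-(w'-\eta'),Z\rangle_2+\langle\eta-\eta',(X-U)-(X'-U')\rangle_2 .
\]
By \eqref{eq:bounds} and \eqref{eq:defect}, $\EE\int_0^T|\rho|\,dt\le C(\lambda+\lambda')$. It\^o's formula in $H$ and \eqref{eq:pair} give
\begin{equation}\label{eq:ito}
\begin{split}
\|Z(t)\|_H^2&+2\int_0^t\langle\eta-\eta',U-U'\rangle_2\,ds\\
&=-2\int_0^t\rho\,ds+\int_0^t\|G\|_\HS^2\,ds+2\int_0^t\langle Z,G\,dW\rangle_H .
\end{split}
\end{equation}
Both terms on the left are nonnegative. Let $\Phi(t)$ be the expectation of the supremum of their sum over $[0,t]$; it is finite by Step~1. The BDG and Young inequalities give
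\[
2\,\EE\sup_{r\le t}\Big|\int_0^r\langle Z,G\,dW\rangle_H\Big|\le\frac12\Phi(t)+C\,\EE\int_0^t\|G\|_\HS^2\,ds .
\]
By \eqref{eq:BH} and \eqref{eq:lag},
\[
\EE\int_0^t\|G\|_\HS^2\,ds\le C(h+h')+C\int_0^t\Phi(s)\,ds .
\]
Since $h\le\lambda$ and $h'\le\lambda'$, \eqref{eq:ito} implies $\Phi(t)\le C(\lambda+\lambda')+C\int_0^t\Phi(s)\,ds$. Gronwall's lemma completes the proof.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent{\bf Existence.}
By \eqref{eq:cauchy}, $X_N$ converges in $L^2(\Omega;C([0,T];H))$ to an adapted process $X$. The bounds \eqref{eq:bounds} then force weak convergence in $\LL^2$ and, for each $t$, in $(L^2\cap L^{2m})(\Omega\times E)$. Indeed, every weak limit point agrees with $X$ in $F^*_{1,2}$. In particular $X$ satisfies \eqref{eq:class}. Pass to a subsequence along which $\eta_N\rightharpoonup\eta$ in $\LL^2$ and the numbers $(\eta_N,U_N)$ converge to some $\ell$. By \eqref{eq:defect},
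\[
U_N\rightharpoonup X,\qquad w_N\rightharpoonup\eta\qquad\text{in }\LL^2 .
\]

\emph{The inclusion.} By \eqref{eq:cauchy}, $(\eta_N-\eta_{N'},U_N-U_{N'})\to0$. Expand this product, and let first $N'\to\infty$ and then $N\to\infty$. The result is $2\ell-2(\eta,X)=0$, so $(\eta_N,U_N)\to(\eta,X)$. Put $U=J_1(X+\eta)$ and $\zeta=X+\eta-U$. Then $U,\zeta\in\LL^2$ and $\zeta\in\Psi(U)$. By monotonicity,
\[
0\le(\eta_N-\zeta,U_N-U)\longrightarrow(\eta-\zeta,X-U)=-\|X-U\|^2 .
\]
Hence $X=U$ and $\eta=\zeta\in\Psi(X)$ a.e.

\emph{The equation.} By \eqref{eq:BH}, \eqref{eq:lag} and Doob's inequality, the stochastic integral in \eqref{eq:XN} converges to $\int_0^\cdot B(s,X)\,dW$ in $L^2(\Omega;C([0,T];H))$. Thus $L\int_0^\cdot w_N\,ds$ converges in that space too. As $L:\Fe\to H$ is an isometry, $\int_0^\cdot w_N\,ds$ converges to some $\Theta$ in $L^2(\Omega;C([0,T];\Fe))$, and
\[
X=x+L\Theta+\int_0^\cdot B(s,X)\,dW .
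\]
For each $t$ we also have $\int_0^tw_N\,ds\rightharpoonup\int_0^t\eta\,ds$ in $L^2(\Omega;L^2(\mu))$. Both $\Fe$ and $L^2(\mu)$ embed continuously in $L^1(g\mu)$, so $\Theta(t)=\int_0^t\eta\,ds$ a.s. Both sides are continuous in $L^1(g\mu)$, so almost surely they agree for all $t$. Therefore $X$ satisfies Definition~\ref{def:sol} with $q=2m$.

\medskip\noindent{\bf Uniqueness.}
Let $X$ and $X'$ be strong solutions satisfying \eqref{eq:class}, with selections $\eta$ and $\eta'$. These belong to $\LL^2$ by Lemma~\ref{lem:ext}(i). Put
\[
Z=X-X',\qquad\zeta=\eta-\eta',\qquad G=B(\cdot,X)-B(\cdot,X'),\qquad\phi(t)=\EE\|Z(t)\|_H^2,
\]
and extend all four by zero to $t<0$. The function $\phi$ is continuous by dominated convergence. For $\delta>0$ let $\zeta_\delta(t)=\delta^{-1}\int_{t-\delta}^t\zeta\,ds$. Almost surely this belongs to $\Fe\cap L^2(\mu)=F_{1,2}$, and \eqref{eq:sol} gives
\[
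Z(t)-\delta L\zeta_\delta(t)=Z(t-\delta)+\int_{t-\delta}^tG\,dW .
\]
Take the squared norm of both sides in $L^2(\Omega;H)$. On the left, use \eqref{eq:pair} and discard $\delta^2\EE\|L\zeta_\delta(t)\|_H^2$. On the right, use orthogonality, It\^o's isometry and \eqref{eq:BH}. For a.e.\ $t$ this yields
\[
\phi(t)+2\delta\,\EE\langle\zeta_\delta(t),Z(t)\rangle_2\le\phi(t-\delta)+C_1^2\int_{t-\delta}^t\phi(s)\,ds .
\]
Integrate over $t\in(0,\tau)$, where $\tau\le T$, and divide by $\delta$:
\[
\frac1\delta\int_{\tau-\delta}^\tau\phi\,dt+2\,\EE\int_0^\tau\langle\zeta_\delta,Z\rangle_2\,dt\le C_1^2\int_0^\tau\phi\,dt .
\]
As $\delta\downarrow0$ we have $\zeta_\delta\to\zeta$ in $\LL^2$, and $\zeta Z\ge0$ a.e.\ by monotonicity. Hence $\phi(\tau)\le C_1^2\int_0^\tau\phi\,dt$, and $\phi=0$ by Gronwall's lemma. Since their paths are continuous, $X$ and $X'$ are indistinguishable.\qed

\begin{remark}
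(i) Letting $N'\to\infty$ in \eqref{eq:cauchy} gives the rate
\[
\EE\sup_{t\le T}\|X_N(t)-X(t)\|_H^2\le CN^{-1/4}.
\]
(ii) The uniqueness proof needs only that $Z$ and $\zeta$ lie in dual Lebesgue spaces. It therefore also covers the solutions in $L^2(\Omega;C([0,T];H))$ which satisfy Definition~\ref{def:sol} with $q=m+1$, the exponent used in the uniqueness argument of \cite{RWX}. One replaces \eqref{eq:pair} by the same identity for $v\in\Fe\cap L^{(m+1)/m}(\mu)$ and $u\in H\cap L^{m+1}(\mu)$; see \cite[Lemma 3.3(ii)]{RRW}.
\end{remark}

\section{Applications}\label{sec:appl}

Our hypotheses are among those of \cite{RWX}, so every application of the theorem given there is retained. Two examples illustrate the construction.

\begin{example}[Self-organized criticality]
Let $\mu(E)<\infty$ and $\Psi=\operatorname{sign}$, with $\operatorname{sign}(0)=[-1,1]$. Then $\lambda\Psi_\lambda(u)$ is the truncation $u^\lambda=(-\lambda)\vee(u\wedge\lambda)$, and the deterministic part of one step is
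\[
u\longmapsto u-\tfrac12u^\lambda+\tfrac12R_\eps u^\lambda .
\]
This is a toppling rule: each point gives up half of its truncated mass, and $R_\eps$ redistributes it.
\end{example}

\begin{example}[An additional linear term]
The growth of $\Psi$ was used only to deduce an $\LL^2$-bound for $\eta\in\Psi(U)$ from $L^2$- and $L^{2m}$-bounds for $U$. Both theorems therefore remain true if $C_0|r|$ is added to the right side of (H1). This covers $\Psi(r)=r+r^3$ when $\mu(E)=\infty$. It also covers the diffusivities $\Psi_\kappa+\kappa I$, $\kappa>0$, of the approximating equation in \cite[Theorem 3.2]{RWX}.
\end{example}

\section{Appendix}

The following standard bound was used in Step 1 of Section~\ref{sec:scheme}. Write $W=\sum_kW_ke_k$, with independent real Brownian motions $W_k$.

\begin{lemma}\label{lem:bdg}
Let $G$ be a progressively measurable process in $L_2(L^2(\mu),L^2(\mu))$ with $\EE\int_{t_0}^t|G|_{2,\ell^2}^2\,ds<\infty$, and let $M=\int_{t_0}^tG\,dW$. Then, for $\mu$-a.e.\ $\xi$,
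\begin{equation}\label{eq:pointwise}
M(\xi)=\sum_k\int_{t_0}^t(G(s)e_k)(\xi)\,dW_k(s)\qquad\text{a.s.}
\end{equation}
Moreover, for $q\in[2,\infty)$ there is a constant $c_q$, depending only on $q$, such that
\[
\EE|M|_q^q\le c_q(t-t_0)^{q/2-1}\,\EE\int_{t_0}^t|G(s)|_{q,\ell^2}^q\,ds .
\]
\end{lemma}

\begin{proof}
Identify $G$ with $(Ge_k)_k\in L^2(\Omega\times(t_0,t)\times E;\ell^2)$. Formula \eqref{eq:pointwise} is clear for adapted step processes involving finitely many $e_k$. Choose such processes $G^j$ whose squared distances to $G$ are summable, and let $M^j$ be their integrals. By It\^o's isometry, $\sum_j\EE|M^j-M|_2^2<\infty$. By Fubini's theorem, for a.e.\ $\xi$ we have $G^j(\xi)\to G(\xi)$ in $L^2(\Omega\times(t_0,t);\ell^2)$ and $M^j(\xi)\to M(\xi)$ in $L^2(\Omega)$. This proves \eqref{eq:pointwise}. For such $\xi$, the scalar BDG inequality and H\"older's inequality give
\[
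\EE|M(\xi)|^q\le c_q\,\EE\Big(\int_{t_0}^t|G(s,\xi)|_{\ell^2}^2\,ds\Big)^{q/2}
\le c_q(t-t_0)^{q/2-1}\,\EE\int_{t_0}^t|G(s,\xi)|_{\ell^2}^q\,ds .
\]
Integration in $\xi$ finishes the proof.
\end{proof}

\end{document}
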